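\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\newcommand{\OO}{\mathrm O}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Hcb}{H_{\mathrm{cb}}}
\newcommand{\Hb}{H_{\mathrm b}}
\newcommand{\acts}{\curvearrowright}
\title[A short proof that $H_{\mathrm{cb}}^4(\Sp(4,\CC))=0$]
{Circumcentres and Degree-Four Bounded Cohomology of Complex
Symplectic and Odd Orthogonal Groups}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We give a short proof of the theorem of Gu, Cheng and Qi that
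$H_{\mathrm{cb}}^4(G;\RR)=0$ for $G=\Sp(2r,\CC)$ and $G=\SO(2r+1,\CC)$.
After forgetting the topology, we cut spherical simplices into
mirror-symmetric pieces to show that degree-four bounded classes of
$\SO(5,\CC)$ are detected on $\SO(4,\CC)$. This reduces rank two to the
theorem of Bucher--Savini for $\SL(2,\CC)$. The same method gives the
higher ranks.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

Write $\Sp_{2r}$, $\OO_m$, $\SO_m$ and $\SL_2=\Sp_2$ for the classical
groups over $\CC$, indexed by matrix size, and let $\Hcb^\bullet$ denote
continuous bounded cohomology with trivial real coefficients. We give a
new proof of the following result of Gu, Cheng and Qi
\cite[Theorem~1.1]{GCQ}.

\begin{theorem}\label{thm:main}
For every $r\ge1$,
\[
 \Hcb^4(\Sp_{2r})=0,\qquad \Hcb^4(\SO_{2r+1})=0.
\]
\end{theorem}

The central case is $\Sp_4$. In \cite{GCQ} it is treated with measurable
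cochains on $\mathbb P^3(\CC)$, by means of an estimate for primitives,
a computation of measurable cohomology, and the periods of a rational
cocycle. The higher ranks are then deduced from the stability theorems
of Blatz \cite{Blatz}. None of these ingredients is needed here. We keep
only the rank-one input, regard $\Sp_4$ as a double cover of $\SO_5$,
and restrict to $\SO_4$.

\subsection{Discrete and continuous cochains}
The coboundary of a function of several variables is the alternating sum
over deletions of one variable. For any group $\Gamma$, let
$\Hb^q(\Gamma)$ be the cohomology of the complex of all bounded functions
$\Gamma^{q+1}\to\RR$ invariant under left translation. Thus $\Hb^q$
always refers to the underlying \emph{discrete} group. For a topological
group, the subcomplex of continuous functions defines $\Hcb^q$.
We take three facts about these spaces from the literature.

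\begin{proposition}[External inputs]\label{prop:inputs}
\leavevmode
\begin{enumerate}
\item[(i)] A surjection of groups with amenable kernel induces an
isomorphism on $\Hb^\bullet$. A finite covering of connected Lie groups
induces an isomorphism on $\Hcb^\bullet$.
\item[(ii)] Restriction to a subgroup of finite index is injective on
$\Hb^\bullet$. For a connected complex semisimple Lie group $G$, the
natural map $\Hcb^\bullet(G)\to\Hb^\bullet(G)$ is injective.
\item[(iii)] $\Hcb^4(\SL_2)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), see \cite[Corollary~8.5.2]{MonodBook} and \cite{Frigerio}.
By transfer, restriction to a subgroup of finite index or to a lattice is
injective \cite[Section~8.6]{MonodBook}. The group $G$ contains a
cocompact lattice $\Lambda$ \cite{Borel}, and the restriction
$\Hcb^\bullet(G)\to\Hb^\bullet(\Lambda)$ factors through
$\Hb^\bullet(G)$. This gives (ii).

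Bucher and Savini \cite[Theorem~5]{BucherSavini} prove that the
comparison map $\Hcb^4\to H_{\mathrm c}^4$ is an isomorphism for
$\operatorname{Isom}^\circ(\mathbb H^n_\RR)$, $n\ge2$. For $n=3$ this
group is $\SL_2/\{\pm I\}$, and its $H_{\mathrm c}^4$ is zero by van
Est's theorem, because $\dim\mathbb H^3_\RR<4$. Now (iii) follows from (i).
\end{proof}

By (i), an amenable group has no bounded cohomology in positive degrees.
Also, if $N$ is amenable, then restriction
$\Hb^\bullet(N\rtimes\Gamma)\to\Hb^\bullet(\Gamma)$ is an isomorphism,
since it is a left inverse of inflation. We use these two consequences
freely.

\subsection{Outline of the proof}
Proposition~\ref{prop:inputs}(ii) lets us work with discrete groups.
Cochains are then defined everywhere, and can be evaluated on symmetric
configurations even though these form a null set. For $m\ge5$ we obtain
injections
\begin{equation}\label{eq:chain}
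 \Hb^4(\OO_m)\hookrightarrow\Hb^4(\OO_4)
 \hookrightarrow\Hb^4(\SL_2\times\SL_2)
 \hookrightarrow\Hb^4(\SL_2)\oplus\Hb^4(\SL_2).
\end{equation}
A continuous class maps to zero on the right by
Proposition~\ref{prop:inputs}(iii).

Section~\ref{sec:criterion} gives a criterion for a class to be detected
on a vertex stabilizer. It is a form of Quillen's stability argument;
for earlier versions in bounded cohomology see
\cite{MonodStab,DH,KastenholzSroka}. Section~\ref{sec:orthogonal} proves
\eqref{eq:chain}. Its first arrow is a bounded analogue of Sah's
stability theorem for the homology of discrete orthogonal groups
\cite{Sah}, which Cathelineau \cite{Cathelineau} treats over algebraically
closed fields. The idea of using circumcentres in a stability proof is
Sah's, and the dissection of a simplex into mirror-symmetric pieces goes
back to Gerling; see \cite{Dupont}. We carry it out on the real sphere
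and transport it to the complex sphere by field automorphisms.

Section~\ref{sec:symplectic} is needed only for $\Sp_{2r}$ with $r\ge3$,
where it replaces the appeal to \cite{Blatz}.
Section~\ref{sec:completion} deduces Theorem~\ref{thm:main}.

\subsection{Simplicial conventions}
Let $\Gamma$ act on a simplicial complex $X$. Write $X_p$ for the set of
$(p+1)$-tuples of vertices, repetitions allowed, whose entries form a
simplex. Let $C^p(X)$ be the space of bounded alternating real functions
on $X_p$, with coboundary $d$, and put
\[
 \Hb^n(\Gamma\acts X)=H^n\bigl(C^\bullet(X)^\Gamma\bigr).
\]
\emph{Alternation} is the signed average over permutations of the
vertices; it commutes with $d$. The stabilizer $\Gamma_\sigma$ of a
simplex or tuple $\sigma$ is always the pointwise one. We use
\emph{Witt's theorem} in this form: in a nondegenerate symmetric or
alternating space over $\CC$, a form-preserving linear isomorphism
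between subspaces extends to an isometry of the whole space.

\section{Restriction to a vertex stabilizer}\label{sec:criterion}

Call the action of $\Gamma$ on $X$ \emph{admissible} if:
\begin{enumerate}
\item[(A1)] for any simplices $\sigma_1,\dots,\sigma_l$ there is a vertex
$u$ such that every $\sigma_j\cup\{u\}$ is a simplex;
\item[(A2)] $\Gamma$ is transitive on vertices;
\item[(A3)] the two vertices of each edge $\sigma$ are exchanged by an
element of $\Gamma$ that centralizes $\Gamma_\sigma$.
\end{enumerate}

\begin{proposition}[Restriction criterion]\label{prop:criterion}
An admissible action determines linear maps
$e_\Gamma:\Hb^n(\Gamma\acts X)\to\Hb^n(\Gamma)$, with
$e_{\Gamma'}=\pi^*e_\Gamma$ when $\Gamma'$ acts through a surjection
$\pi:\Gamma'\to\Gamma$. Suppose that $n=2$, or that $n=4$ and
$\Hb^2(\Gamma_\sigma)=0$ for every triangle $\sigma$. Then, for a
vertex $x$,
\[
 \ker\bigl(\Hb^n(\Gamma)\to\Hb^n(\Gamma_x)\bigr)
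 \subset\operatorname{im}e_\Gamma .
\]
In particular, this restriction is injective if $\Hb^n(\Gamma\acts X)=0$.
\end{proposition}

\subsection{The double complex}
Let $X_{-1}$ consist of the empty tuple. For $p\ge-1$ and $q\ge0$, let
$A^{p,q}$ be the space of bounded $\Gamma$-invariant functions on
$X_p\times\Gamma^{q+1}$ that are alternating in the vertices. The
coboundary $d$ in the vertices commutes with the coboundary $\delta$ in
the group variables. The column $A^{-1,\bullet}$ computes
$\Hb^\bullet(\Gamma)$. Let $T$ be the total complex of the columns
$p\ge0$, with differential $d+(-1)^p\delta$.

The rows are exact, by the ultrafilter argument of Monod and Nariman
\cite[Proposition~3.2]{MonodNariman}. Indeed, (A1) provides an
ultrafilter $\mathcal U$ on the vertex set that contains
$\{u:\sigma\cup\{u\}\text{ is a simplex}\}$ for every simplex $\sigma$.
For $c\in A^{p,q}$ with $p\ge0$, put
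\[
 (hc)(\sigma;g_0,\dots,g_q)
 =\lim_{u\to\mathcal U}c(g_0u,\sigma;g_0,\dots,g_q).
\]
The expression under the limit is defined when
$g_0^{-1}\sigma\cup\{u\}$ is a simplex, hence on a member of
$\mathcal U$. We have $hc\in A^{p-1,q}$ and $dh+hd=1$, where $h=0$ on
$A^{-1,q}$.

It follows that $d:A^{-1,\bullet}\to T$ induces an isomorphism
$\Hb^n(\Gamma)\cong H^n(T)$. The kernel of $\delta$ on $A^{p,0}$ is
$C^p(X)^\Gamma$, and we define $e_\Gamma$ to be the map induced by the
inclusion $C^\bullet(X)^\Gamma\subset T$. Pullback along $\pi$ in the
group variables is compatible with both maps into $T$, so
$e_{\Gamma'}=\pi^*e_\Gamma$.

\subsection{Primitives in the columns}

\begin{lemma}[Vertical primitives]\label{lem:columns}
Let $p\ge0$, $q\ge1$, and let $c\in A^{p,q}$ satisfy $\delta c=0$.
Then $c\in\delta A^{p,q-1}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $p=0$ and $c=da$, where $a\in A^{-1,q}$ is a cocycle whose
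class restricts to zero on $\Gamma_x$;
\item[(b)] $p=1$;
\item[(c)] $p=q=2$, and $\Hb^2(\Gamma_\sigma)=0$ for every triangle
$\sigma$;
\item[(d)] $q=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma$ run through representatives of the orbits in $X_p$. The
function $c_\sigma=c(\sigma;\cdot)$ is a $\Gamma_\sigma$-invariant
cocycle on $\Gamma^{q+1}$. It suffices to find $\Gamma_\sigma$-invariant
primitives $b_\sigma$ with $\sup_\sigma\|b_\sigma\|_\infty<\infty$.
For then $b(\gamma\sigma;\gamma\mathbf g)=b_\sigma(\mathbf g)$ defines a
bounded invariant primitive of $c$, and its alternation is a primitive
in $A^{p,q-1}$. If $\sigma$ has a repeated vertex, take $b_\sigma=0$.

Otherwise put $K=\Gamma_\sigma$. For a map $\phi:\Gamma\to\Gamma$
commuting with left translation by $K$, the usual prism
\[
 P(g_0,\dots,g_{q-1})=\sum_{i=0}^{q-1}(-1)^i
 c_\sigma\bigl(g_0,\dots,g_i,\phi(g_i),\dots,\phi(g_{q-1})\bigr)
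\]
is $K$-invariant, and
\begin{equation}\label{eq:prism}
 \delta P=\phi^*c_\sigma-c_\sigma,\qquad
 \|P\|_\infty\le q\|c\|_\infty .
\end{equation}
In case (b), take $\phi(g)=sg$, with $s$ given by (A3). Since $c$ is
invariant and alternating, $\phi^*c_\sigma=-c_\sigma$. Thus
$b_\sigma=-P/2$ works.

In the other cases, choose representatives $t$ of the cosets $Kt$ and
put $\phi(kt)=k$. Suppose the restriction of $c_\sigma$ to $K^{q+1}$ has
a bounded $K$-invariant primitive $\beta$. By \eqref{eq:prism},
$b_\sigma=\phi^*\beta-P$ is then a primitive of $c_\sigma$ of norm at
most $\|\beta\|_\infty+q\|c\|_\infty$. In case (a), $\beta$ exists by
hypothesis, and (A2) leaves only the representative $\sigma=x$.
In case (c), $\beta$ again exists by hypothesis, and
\[
 2\beta(1,k)-\beta(1,k^2)=c_\sigma(1,k,k^2)
\]
gives $\|\beta\|_\infty\le\|c\|_\infty$. In case (d), the map
$k\mapsto c_\sigma(1,k)$ is a bounded homomorphism $K\to\RR$. It is
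therefore zero, and we take $\beta=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
A class $[a]$ in the kernel is represented in $T$ by $da\in A^{0,n}$.
If a cocycle of $T$ lies in $A^{p,q}$ and equals $\delta b$, it is
cohomologous to $\pm db\in A^{p+1,q-1}$. Lemma~\ref{lem:columns} permits
this step in the bidegrees $(0,2),(1,1)$ when $n=2$, and in
$(0,4),(1,3),(2,2),(3,1)$ when $n=4$. We arrive at a cocycle of $T$
lying in $A^{n,0}$, which is a cocycle of $C^n(X)^\Gamma$.
\end{proof}

\section{Circumcentres and orthogonal groups}\label{sec:orthogonal}

We apply the criterion to configurations of unit vectors.

\begin{theorem}[Orthogonal restriction]\label{thm:orthogonal}
One has $\Hb^2(\OO_m)=0$ for all $m\ge0$. Restriction
$\Hb^4(\OO_m)\to\Hb^4(\OO_{m-1})$ is injective for $m\ge5$.
\end{theorem}

Fix $m\ge3$, give $\CC^m$ the bilinear form
$\langle x,y\rangle=\sum x_iy_i$, and put
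\[
 Q=\{x\in\CC^m:\langle x,x\rangle=1\},\qquad S=Q\cap\RR^m.
\]

\subsection{Cocycles on the real sphere}
For distinct $v,w\in S$, let $s_{v,w}$ be the reflection in
$(v-w)^\perp$. It exchanges $v$ and $w$, and fixes every $u$ with
$\langle u,v\rangle=\langle u,w\rangle$. The case $(n,m)=(4,5)$ of the
next lemma is the heart of the proof.

\begin{lemma}[Orthogonal cones]\label{lem:sphere}
Let $1\le n<m$, and let $F:S^{n+1}\to\RR$ be an alternating
$\OO(m,\RR)$-invariant cocycle. For $\tau\in S^n$ put
\begin{equation}\label{eq:cone}
 f(\tau)=F(u,\tau),\qquad\text{$u$ a unit vector orthogonal to $\tau$}.
\end{equation}
Then $f$ is well defined and $df=F$.
\end{lemma}
\begin{proof}
Such a $u\in S$ exists because $n<m$. Two different choices $u,u'$ are
exchanged by $s_{u,u'}$, which fixes $\tau$. So $f$ is well defined, and
$E=F-df$ is an invariant alternating cocycle. If the entries of
$\sigma\in S^{n+1}$ do not span $\RR^m$, choose $u\in S$ orthogonal to
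all of them. This $u$ serves for every face of $\sigma$, so
\begin{equation}\label{eq:flat}
 E(\sigma)=dF(u,\sigma)=0.
\end{equation}
Only the case $n+1=m$ remains. We show by induction on $k=2,\dots,m$ that
\begin{equation}\label{eq:equidistant}
 \begin{gathered}
 E(u_1,\dots,u_{m-k},v_1,\dots,v_k)=0\\
 \text{whenever }\langle u_j,v_1\rangle=\dots=\langle u_j,v_k\rangle
 \text{ for every }j.
 \end{gathered}
\end{equation}
For $k=m$ the condition is empty, and this says that $E=0$.

By \eqref{eq:flat} we may assume that the $v_i$ are linearly independent.
If $k=2$, the reflection $s_{v_1,v_2}$ fixes the $u_j$ and exchanges
$v_1,v_2$, so the value in \eqref{eq:equidistant} equals its negative.
If $k>2$, let $u$ be a circumcentre of the $v_i$, that is, a unit vector
in their span orthogonal to the $k-1$ differences $v_i-v_1$. Expand
\[
 dE(u_1,\dots,u_{m-k},u,v_1,\dots,v_k)=0.
\]
A term omitting some $u_j$ has $m$ linearly dependent arguments, and
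vanishes by \eqref{eq:flat}. A term omitting some $v_i$ vanishes by
induction. The remaining term omits $u$, which proves
\eqref{eq:equidistant}.
\end{proof}

\subsection{Galois conjugates of the real sphere}
Over $\CC$, the vectors needed in this proof could be isotropic. We
avoid the problem by admitting only configurations conjugate to real
ones. Let $\Theta$ be the group of permutations of $Q$ generated by
$\OO_m$ and by all field automorphisms of $\CC$, acting coordinatewise.
It preserves orthogonality and normalizes $\OO_m$. Hence each of its
elements has the form $\alpha g$, with $\alpha$ a field automorphism and
$g\in\OO_m$. Let $X$ be the complex whose simplices are the nonempty
finite subsets of the sets $\theta S$, $\theta\in\Theta$.

\begin{lemma}[The spherical complex]\label{lem:galois}
The action of $\OO_m$ on $X$ is admissible. Each simplex $\sigma$ spans a
nondegenerate subspace, so its stabilizer is
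$\OO(\sigma^\perp)\cong\OO_k$ with $k<m$.
\end{lemma}
\begin{proof}
By Witt's theorem $\OO_m$ is transitive on $Q$, which gives (A2).
For the last assertion and for (A3), we may apply an element of $\Theta$
and assume $\sigma\subset S$. The complex span of real vectors is
nondegenerate. If $\sigma=\{v,w\}$, then $s_{v,w}$ commutes with every
isometry fixing $v$ and $w$.

To prove (A1), call a point of $Q$ \emph{generic} over a countable field
$L\subset\CC$ if every polynomial over $L$ vanishing there vanishes on
$Q$. There are such points in $S$: as $Q$ is irreducible, it suffices to
take for the first $m-1$ coordinates small real numbers that are
algebraically independent over $L$.

Given simplices $\sigma_1,\dots,\sigma_l$, choose $\alpha_jg_j\in\Theta$
with $\alpha_jg_j\sigma_j\subset S$. Let $L$ be a countable field
containing the entries of all $g_j$ and the coordinates of all vertices
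of the $\sigma_j$. Choose $u\in Q$ generic over $L$, and $u_j\in S$
generic over $\alpha_j(L)$. The point $g_ju$ is also generic over $L$.
Therefore $\alpha_j|_L$ extends to a field isomorphism
\[
 L(g_ju)\longrightarrow\alpha_j(L)(u_j),\qquad g_ju\longmapsto u_j.
\]
Since $\CC$ is algebraically closed and has transcendence degree
$2^{\aleph_0}$ over both fields, this extends to an automorphism
$\alpha_j'$ of $\CC$. Now $\alpha_j'g_j(\sigma_j\cup\{u\})\subset S$, so
$\sigma_j\cup\{u\}$ is a simplex for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orthogonal}]
Let $1\le n<m$, and let $F\in C^n(X)^{\OO_m}$ be a cocycle. A tuple
$\tau\in X_{n-1}$ lies in some $\theta S$, and this set contains a
vector $u$ orthogonal to $\tau$. The stabilizer $\OO(\tau^\perp)$ is
transitive on $Q\cap\tau^\perp$. Hence \eqref{eq:cone} is independent of
all choices and defines an invariant alternating cochain $f$ with
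$\|f\|_\infty\le\|F\|_\infty$. Each $\theta\in\Theta$ normalizes $\OO_m$,
so Lemma~\ref{lem:sphere} applies to $F\circ\theta$ and gives $df=F$ on
$(\theta S)^{n+1}$. These sets cover $X_n$. Thus
\[
 \Hb^n(\OO_m\acts X)=0\qquad(1\le n<m).
\]
By Proposition~\ref{prop:criterion} with $n=2$, the space $\Hb^2(\OO_m)$
injects into $\Hb^2(\OO_{m-1})$ for $m\ge3$. The groups $\OO_k$ with
$k\le2$ are virtually abelian, so $\Hb^2(\OO_m)=0$ for all $m$. In
particular $\Hb^2$ vanishes for all triangle stabilizers, and
Proposition~\ref{prop:criterion} with $n=4$ gives the second assertion.
\end{proof}

\subsection{Reduction to rank one}
Let $j_1,j_2:\SL_2\to\SO_4$ be the restrictions of the double cover
$\SL_2\times\SL_2\to\SO_4$ to its factors. We use the same names for
their compositions with block inclusions.

\begin{corollary}[Detection in rank one]\label{cor:detection}
For odd $m\ge5$, the map
\[
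 (j_1^*,j_2^*):\Hb^4(\SO_m)\longrightarrow\Hb^4(\SL_2)\oplus\Hb^4(\SL_2)
\]
is injective.
\end{corollary}
\begin{proof}
Since $\OO_m=\{\pm I\}\times\SO_m$, it suffices to prove that the three
arrows in \eqref{eq:chain} are injective. The first is injective by
Theorem~\ref{thm:orthogonal}, and the second by
Proposition~\ref{prop:inputs}(i) and (ii). The map
$\rho:\SL_2\to\SO_3\subset\OO_3$ induces an isomorphism on
$\Hb^\bullet$, as does $\rho\times\rho$. For the third arrow we must
therefore show that a class $\xi\in\Hb^4(\OO_3\times\OO_3)$ is zero if it
vanishes on both factors.

Let $\OO_3\times\OO_3$ act on the complex $X$ for $m=3$ through the first
projection $\pi$. By Lemma~\ref{lem:galois} this action is admissible,
with stabilizers $\OO_k\times\OO_3$, $k\le2$. Their bounded cohomology
restricts isomorphically to that of the second factor. So they have
$\Hb^2=0$, and $\xi$ vanishes on a vertex stabilizer.
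Proposition~\ref{prop:criterion} gives $\xi=\pi^*\eta$ for some
$\eta\in\Hb^4(\OO_3)$. Restricting to the first factor shows that
$\eta=0$.
\end{proof}

\section{Symplectic groups of higher rank}\label{sec:symplectic}

The following is a discrete counterpart of the symplectic injections of
Blatz \cite{Blatz} recorded in \cite[Proposition~1.2]{GCQ}.

\begin{theorem}[Symplectic restriction]\label{thm:symplectic}
Restriction $\Hb^4(\Sp_{2r})\to\Hb^4(\Sp_{2r-2})$ is injective for
$r\ge3$.
\end{theorem}

Fix $r\ge2$, and let $\omega$ be the symplectic form on $\CC^{2r}$.
Let $Y$ be the complex whose vertices are the pairs $\pm v$ with
$v\ne0$. Distinct vertices $\pm v_1,\dots,\pm v_k$ form a simplex if
$\omega(v_i,v_j)\ne0$ for $i\ne j$, and every subfamily of at most $2r$
of the $v_i$ is linearly independent.

\begin{lemma}[The symplectic complex]\label{lem:symplectic-complex}
The action of $\Sp_{2r}$ on $Y$ is admissible. The stabilizers of a
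vertex and of a triangle have the forms $N\rtimes\Sp_{2r-2}$ and
$N'\rtimes\Sp_{2r-4}$, with $N,N'$ nilpotent.
\end{lemma}
\begin{proof}
For (A1), choose a vector outside finitely many proper subspaces.
Condition (A2) follows from Witt's theorem. An element fixing each vertex
$\pm v_i$ of a simplex multiplies all $v_i$ by the same sign, because
their pairings are nonzero. So the stabilizer is the product of
$\{\pm I\}$ and the group fixing the span of the $v_i$ pointwise.

For an edge $\{\pm v,\pm w\}$, the latter group is $\Sp(W)$, where
$W=\{v,w\}^\perp$. It commutes with the symplectic map that sends
$v\mapsto w$, $w\mapsto-v$ and fixes $W$ pointwise. This proves (A3).
For a vertex, the group is the stabilizer of a nonzero vector in
$\Sp_{2r}$. For a triangle, it is the stabilizer in $\Sp(W)$ of the
nonzero projection of the third vector to $W$. Finally, the stabilizer
of a nonzero vector in $\Sp_{2k}$ is the semidirect product of a normal
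Heisenberg group and the block subgroup $\Sp_{2k-2}$.
\end{proof}

\begin{lemma}[Averaged cones]\label{lem:mean}
If $1\le n\le2r-2$, then $\Hb^n(\Sp_{2r}\acts Y)=0$.
\end{lemma}
\begin{proof}
Let $\mathbf v=(v_1,\dots,v_k)$ represent the distinct vertices of a
simplex, with $k<2r$, and let $U$ be its span. Call
$t\in(\CC^\times)^k$ \emph{good} if there is a vector $u_t\notin U$ with
$\omega(u_t,v_i)=t_i$ for all $i$. Then $(u_t,\mathbf v)$ represents a
simplex, and by Witt's theorem its orbit does not depend on the choice
of $u_t$. The map $u\mapsto(\omega(u,v_i))_i$ is onto $\CC^k$, with
kernel $U^\perp\ne0$. If $U^\perp\not\subset U$, every $t$ is good.
Otherwise the image of $U$ is a proper subspace of $\CC^k$, and every
$t$ outside it is good.

Choose an invariant mean $M$ on the discrete abelian group $\CC^\times$,
and let $M_t=M_{t_1}\cdots M_{t_k}$ be the iterated mean. It is
unchanged by $t_i\mapsto-t_i$. The factor $M_{t_i}$ can be dropped on
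functions independent of $t_i$. Moreover $M_t$ gives mass zero to every
hyperplane: the last variable occurring in its equation is determined by
the earlier ones, and $M$ gives mass zero to points. Hence values of $t$
that are not good can be ignored.

For a cocycle $F\in C^n(Y)^{\Sp_{2r}}$, viewed as a function of vectors,
put
\[
 f(v_1,\dots,v_n)=M_t\,F(u_t,v_1,\dots,v_n).
\]
This function is bounded, invariant, and independent of the signs of the
$v_i$. Now let $k=n+1$, which is still less than $2r$. For good $t$, the
cocycle identity gives
\[
 F(\mathbf v)=\sum_{i=1}^{n+1}(-1)^{i-1}
 F(u_t,v_1,\dots,\widehat{v_i},\dots,v_{n+1}).
\]
The $i$th value of $F$ on the right is the function of $(t_j)_{j\ne i}$
whose mean defines $f$ on the $i$th face. Applying $M_t$ gives $F=df$ on
tuples of distinct vertices. The alternation of $f$, extended by zero to
tuples with repetitions, is a primitive of $F$ in
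$C^{n-1}(Y)^{\Sp_{2r}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symplectic}]
By the two lemmas and Proposition~\ref{prop:criterion} with $n=2$, the
space $\Hb^2(\Sp_{2r})$ injects into $\Hb^2(\Sp_{2r-2})$ for $r\ge2$.
Since $\Hb^2(\Sp_2)\cong\Hb^2(\OO_3)=0$, all these spaces vanish. So
$\Hb^2$ vanishes for the triangle stabilizers in $Y$. For $r\ge3$,
Lemma~\ref{lem:mean} and Proposition~\ref{prop:criterion} now apply with
$n=4$.
\end{proof}

\section{The vanishing theorem}\label{sec:completion}

It remains to return to continuous cochains.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\Sp_2=\SL_2$ and its quotient $\SO_3$, apply
Proposition~\ref{prop:inputs}(iii) and (i).

Let $r\ge2$ and $\xi\in\Hcb^4(\SO_{2r+1})$. The homomorphisms $j_1,j_2$
are continuous, so $j_1^*\xi$ and $j_2^*\xi$ lie in $\Hcb^4(\SL_2)=0$.
By Corollary~\ref{cor:detection}, the image of $\xi$ in
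$\Hb^4(\SO_{2r+1})$ is zero. Proposition~\ref{prop:inputs}(ii) gives
$\xi=0$. The double cover $\Sp_4\to\SO_5$ then yields
\[
 \Hcb^4(\Sp_4)\cong\Hcb^4(\SO_5)=0.
\]

Finally, let $r\ge3$ and $\xi\in\Hcb^4(\Sp_{2r})$. Its restriction to
$\Sp_4$ is zero. By Theorem~\ref{thm:symplectic}, its image in
$\Hb^4(\Sp_{2r})$ is zero, and Proposition~\ref{prop:inputs}(ii) again
gives $\xi=0$.
\end{proof}

\end{document}
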